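\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\CapB}{\mathrm{Cap}}
\newcommand{\Plug}{\mathrm{Plug}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\jt}[1]{\xrightarrow{\,#1\,}}

\title{Aspherical $4$-manifolds with prescribed Euler characteristic and homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd integer $n\ge 5$ we construct a closed, orientable, smooth Haken $4$-manifold with Euler characteristic $n$ and vanishing first integral homology. This improves a theorem of Edmonds, whose Haken examples begin at $n=13$ and have infinite first homology. More generally, every closed orientable $4$-manifold whose Euler characteristic is non-negative and different from $1$ and $3$ has the integral homology groups of a Haken, hence aspherical, $4$-manifold. For Euler characteristic $3$ we realize every first homology group of rank at least $3$ by an aspherical manifold. Euler characteristic $1$ is not settled here.
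\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Poincar\'e duality, the integral homology groups of a closed, connected, orientable $4$-manifold are determined by its Euler characteristic $\chi$ and its first homology group $H_1$. One would like to know which pairs $(\chi,H_1)$ occur for aspherical manifolds. Odd values of $\chi$ are the hard ones, because they force the signature $\sigma$ to be nonzero.

Edmonds \cite{Edmonds} realized every odd $\chi\ge 13$ by a manifold that is Haken in the sense of Foozwell and Rubinstein \cite{FR1}. His examples contain non-separating hypersurfaces, so their first homology is infinite. We lower $13$ to $5$ within the class of Haken manifolds, and at the same time we prescribe $H_1$ arbitrarily.

\begin{thm}[Main Theorem]\label{thm:main}
Let $A$ be a finitely generated abelian group and $n$ an integer. Assume one of the following:
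\begin{enumerate}
\item[(a)] $n=2$ or $n\ge 4$;
\item[(b)] $n=0$ and $A$ has rank at least $1$;
\item[(c)] $n=3$ and $A$ has rank at least $3$.
\end{enumerate}
Then there is a closed, connected, oriented, smooth, aspherical $4$-manifold $X$ with
\[
\chi(X)=n\qquad\text{and}\qquad H_1(X;\Z)\cong A .
\]
In cases {\rm(a)} and {\rm(b)} the manifold is Haken. In case {\rm(a)} its signature can be any integer $s\equiv n \pmod 2$ with $5|s|\le n$.
\end{thm}

An indefinite unimodular form of odd rank is determined by its rank and signature. Taking $A=0$ therefore gives the following.

\begin{cor}\label{cor:forms}
Every unimodular symmetric form of odd rank $m$ and signature $s$ with $5|s|\le m+2$ is the intersection form of a closed smooth Haken $4$-manifold with $H_1=0$. In particular, for each $k\ge1$ some Haken $4$-manifold has the integral cohomology ring of $\C P^2\,\#\,k(S^2\times S^2)$.
\end{cor}

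Closed Haken $4$-manifolds have $\chi\ge0$ \cite{EdmondsHaken,DE}, and the rank condition in (b) holds for every closed orientable $4$-manifold with $\chi=0$. So away from two values of $\chi$ the theorem is a classification.

\begin{cor}\label{cor:homology}
Let $M$ be a closed, connected, orientable $4$-manifold with $\chi(M)\ne1,3$. Then $M$ has the integral homology groups of a closed Haken $4$-manifold if and only if $\chi(M)\ge0$.
\end{cor}

According to a recent preprint on the Singer conjecture \cite{OpenAI}, all closed aspherical $4$-manifolds have $\chi\ge 0$. Granting this, Corollary \ref{cor:homology} also holds with ``aspherical'' in place of ``Haken''.

The heart of the paper is an example with $\chi=5$ and $H_1=0$. We start from the complements of two configurations of curves in complex surfaces, with Euler characteristics $2$ and $3$. Both are surface bundles, and their boundaries are made of $\pi_1$-injective circle bundles. We attach pieces with $\chi=0$ along these circle bundles, following a combinatorial scheme chosen so that the remaining boundary consists of $3$-tori and a single nilmanifold. The two nilmanifolds are glued to each other, and the $3$-tori are filled in a way that kills the first homology.

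Section \ref{sec:blocks} lists the building blocks and deduces the Main Theorem from their properties. The blocks are constructed in Sections \ref{sec:plugs}--\ref{sec:ball}. Our methods do not answer the following.

\begin{question}
Is there a closed orientable aspherical $4$-manifold with $\chi=1$? Which groups of rank at most $2$ occur as $H_1$ when $\chi=3$? In particular, is there an aspherical integral homology $\C P^2$?
\end{question}

\section{Survey of related results}

\subsection{Examples with small homology}
Luo \cite{Luo} found aspherical rational homology $4$-spheres, and Ratcliffe and Tschantz \cite{RT} found integral ones. Baykur \cite{Baykur} recently showed that two known families of integral homology $S^2\times S^2$'s are aspherical. With $\chi=3$ there are the fake projective planes \cite{Mumford,CS}, whose first homology is finite but never zero, and the Cartwright--Steger surface \cite{CS}, which has $b_1=2$.

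Miller Eismeier \cite{ME} asks whether every unimodular form is the intersection form of a closed aspherical $4$-manifold, and whether one can arrange $H_1=0$. Corollary \ref{cor:forms} gives a partial answer.

\subsection{Gluing constructions}
Edmonds \cite{Edmonds} identifies two $\pi_1$-injective faces, separated by a tube, in the boundary of a product of punctured tori. What remains of the boundary is a torus bundle. Section \ref{sec:connectors} is a generalization of this idea. To close up his manifold, Edmonds modifies a construction of Foozwell and Rubinstein \cite{FR2} based on the lantern relation, and obtains a Haken filling with $\chi=4$ of the mapping torus of a Dehn twist of $T^2$. The lantern relation also underlies our first Cap, which lowers this $4$ to $2$.

\subsection{Ball quotients with cusps}
Di Cerbo and Golla \cite{DCG} glued noncompact ball quotients to torus bundles and obtained closed aspherical manifolds with $\chi=3\sigma$. Case (c) of the Main Theorem uses their idea, applied to a triple cover of an example of Hirzebruch \cite{Hirzebruch}. Our second Cap starts from a bielliptic configuration of the kind classified by Di Cerbo and Stover \cite{DCS}.

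A preprint of Capovilla \cite{Capovilla} uses the ball quotients of \cite{DCS} to announce aspherical manifolds with $\chi=\sigma=n$ for all $n\ge1$. Those manifolds would have infinite first homology, and they are not claimed to be Haken. We do not use that work, and in Section \ref{sec:signature} we explain why we regard the case $\chi=1$ as still open.

\section{Basic facts}

Manifolds are smooth, possibly with corners, and homology has integer coefficients unless stated otherwise.

\subsection{Unions}
Suppose that $W$ is glued from compact connected pieces along disjoint connected two-sided hypersurfaces. If the pieces and the hypersurfaces are aspherical, and each hypersurface is $\pi_1$-injective on both sides, then $W$ is aspherical and the pieces are $\pi_1$-injective in $W$. This is Whitehead's theorem \cite{Whitehead}; see also \cite[Section 3]{Edmonds}.

Let $\Gamma$ be the dual graph of such a decomposition, and let $J\subset H_1(W)$ be the subgroup generated by the first homology of the pieces. The Mayer--Vietoris sequence gives
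\begin{equation}\label{eq:graph}
H_1(W)/J\cong H_1(\Gamma).
\end{equation}
All the hypersurfaces along which we assemble our $4$-manifolds have $\chi=0$, so Euler characteristics add. Signatures add when oriented manifolds are glued along whole boundary components by orientation-reversing maps.

\subsection{Haken manifolds}
We refer to \cite{FR1,EdmondsHaken,DE} for the full definitions. A complete \emph{boundary pattern} on a compact manifold $M$ divides $\partial M$ into connected \emph{facets}, which meet as in a manifold with corners. If no pattern is mentioned, the facets are the boundary components. Cutting $M$ along a two-sided proper hypersurface $F$ transverse to the pattern gives a manifold whose facets are the pieces of the old facets and two copies of each component of $F$. The manifold $M$ is \emph{Haken} if it can be reduced to Haken cells by successive cuts along essential hypersurfaces, all the patterns being useful. A Haken manifold is aspherical and has $\pi_1$-injective facets. We use the following standard examples.
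\begin{itemize}
\item Intervals, circles, polygons with at least four sides, and compact orientable surfaces with $\chi\le0$.
\item Compact orientable irreducible $3$-manifolds that contain an incompressible torus and have incompressible boundary, with any pattern cut out by disjoint essential closed curves \cite{Johannson,FR1}.
\item Products of Haken manifolds, where one cuts up one factor at a time.
\end{itemize}
The next lemma spares us from checking usefulness and essentiality at each step.

\begin{lemma}\label{lem:haken}
Let $M'$ be obtained by cutting $M$ along $F$ as above. If all components of $M'$ are Haken, then $M$ is Haken.
\end{lemma}

\begin{proof}
Call a manifold with boundary pattern \emph{tidy} if the universal cover of each component is contractible, and in this cover every family of pairwise intersecting facets has contractible, in particular nonempty, intersection. The cases of one, two and three facets imply that the pattern is useful. Haken cells are tidy, since their faces are cells and their dual complexes are flag \cite{DE}. We show that if $M'$ is tidy, then $M$ is tidy and $F$ is essential. Applied along a hierarchy, this shows that Haken manifolds are tidy, and the lemma follows.

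The universal cover $\widetilde M$ is divided by the lifts of $F$, called walls, into universal covers of components of $M'$, called chambers. Chambers and walls are contractible and form the vertices and edges of a tree. Hence $\widetilde M$ is contractible.

Let $P$ be a facet of $\widetilde M$. The walls divide it into facets of chambers, and each of these meets any wall in a connected set. So the dual graph of this division immerses in the tree, and therefore embeds as a subtree $\mathcal T_P$. In particular $P$ meets each chamber in at most one facet.

Suppose that facets $P$ and $P'$ intersect in some chamber, and that both meet a wall of that chamber. Since $M'$ is tidy they intersect on the wall, and hence in the next chamber. Thus intersecting facets $P,P'$ intersect in every chamber and wall of $\mathcal T_P\cap \mathcal T_{P'}$.

Now let $P_1,\dots,P_k$ intersect pairwise. By the Helly property of trees, $\bigcap\mathcal T_{P_i}$ is a nonempty tree. Over each of its vertices and edges the set $\bigcap P_i$ is contractible, because $M'$ is tidy. So $\bigcap P_i$ is contractible, and $M$ is tidy.

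Finally, each wall is simply connected, meets each facet in a connected set, and meets $P\cap P'$ whenever it meets two intersecting facets $P$ and $P'$. So a loop or proper arc of $F$ that is inessential in $M$ is already inessential in $F$. That is, $F$ is essential.
\end{proof}

A cut that merely splits off a product collar of one facet can always be omitted from a hierarchy, so we need not avoid such cuts.

\subsection{Torus bundles}\label{subsec:torus}
Write $T^2(\varphi)$ for the mapping torus of $\varphi\in SL_2(\Z)$, and put
\[
\tau=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
If $\varphi$ has trace $2$ and the entries of $\varphi-I$ have greatest common divisor $1$, then $\varphi$ is conjugate to $\tau^{\pm1}$, and $T^2(\varphi)$ is diffeomorphic to $T^2(\tau)$.

The manifold $T^2(\tau^k)$ is also a circle bundle over a torus, with Euler number $\pm k$ and with circle fiber the vector fixed by $\tau$. Every orientation-preserving diffeomorphism of the base torus lifts to a bundle automorphism. For $k=1$ it follows that diffeomorphisms realize all of $SL_2(\Z)$ on $H_1(T^2(\tau))\cong\Z^2$. Note that the torus fiber has cyclic image in $H_1(T^2(\tau))$.

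We will also use the following remark. For $d\ge2$, the kernel of a homomorphism from $\Z^d$ to a cyclic group contains a primitive vector. To see this, lift the homomorphism to $\Z$.

\section{Building blocks and the main construction}\label{sec:blocks}

A \emph{marked torus} is a $3$-torus together with a primitive class $\gamma\in H_1(T^3)$. If some boundary components of a $4$-manifold $K$ are marked tori, with markings $\gamma_1,\dots,\gamma_m$, we set
\[
\Hb(K)=H_1(K)/\langle\gamma_1,\dots,\gamma_m\rangle .
\]
The four propositions below are proved in later sections. All the $4$-manifolds in them are compact, connected and oriented.

\begin{prop}[Plug]\label{prop:plug}
For each finitely generated abelian group $A$ there is a Haken $4$-manifold $\Plug(A)$ with $\chi=\sigma=0$, whose boundary is one marked torus $(T^3,\gamma)$, such that
\[
H_1(\Plug(A))\cong \bigl(H_1(T^3)/\langle\gamma\rangle\bigr)\oplus A
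\]
and the inclusion of the boundary induces the quotient map onto the first summand.
\end{prop}

Suppose that all boundary components of $K$ are marked tori. Fill one of them with $\Plug(A)$ and the others with $\Plug(0)$, matching the markings. By Mayer--Vietoris, the resulting closed manifold $K[A]$ satisfies
\begin{equation}\label{eq:fill}
H_1(K[A])\cong\Hb(K)\oplus A,\qquad \chi(K[A])=\chi(K),\qquad \sigma(K[A])=\sigma(K).
\end{equation}

\begin{prop}[Core]\label{prop:core}
There is a Haken $4$-manifold $\Core$ with $\chi=2$ and $\sigma=0$, whose boundary consists of nine marked tori, such that $\Hb(\Core)=0$.
\end{prop}

\begin{prop}[Caps]\label{prop:caps}
There are Haken $4$-manifolds $\CapB_2$ and $\CapB_3$ with the following properties, for $i=2,3$.
\begin{enumerate}
\item $\chi(\CapB_i)=i$.
\item The boundary of $\CapB_i$ consists of one copy of $T^2(\tau)$ and some marked tori, five for $\CapB_2$ and one for $\CapB_3$.
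\item The group $\Hb(\CapB_i)$ is cyclic, and $H_1(T^2(\tau))$ maps onto it. For $i=3$ it is finite.
\end{enumerate}
\end{prop}

\begin{prop}[Ball quotient block]\label{prop:ball}
There is an aspherical $4$-manifold $\Ball$ with $\chi=3$, whose boundary is one $\pi_1$-injective marked torus, such that $\Hb(\Ball)\cong\Z^3$.
\end{prop}

We first assemble the smallest odd Haken example.

\begin{prop}\label{prop:five}
There is a Haken $4$-manifold $K_5$ with $\chi=5$ and $\sigma=1$, whose boundary consists of six marked tori, such that $\Hb(K_5)=0$.
\end{prop}

\begin{proof}
For $i=2,3$ choose a primitive vector in the kernel of $H_1(T^2(\tau))\to\Hb(\CapB_i)$. By Subsection \ref{subsec:torus} we can glue $\CapB_2$ to $\CapB_3$ along $Y=T^2(\tau)$ so that these two vectors form a basis of $H_1(Y)$. Call the result $K_5$. It is orientable because $Y$ is connected, it is Haken by Lemma \ref{lem:haken}, and it has $\chi=5$. The map $H_1(Y)\to\Hb(K_5)$ is onto and kills a basis, so $\Hb(K_5)=0$.

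The closed manifold $X=K_5[0]$ has $H_1=0$ and $b_2=3$. It is separated by $Y$ into two parts whose first Betti numbers add up to at most $1$, while $b_1(Y)=2$. By Mayer--Vietoris some $z\in H_2(X;\Q)$ meets $Y$ in a nonzero class of $H_1(Y;\Q)$. Hence $u\cdot z\ne0$ for some $u\in H_2(Y;\Q)$. Since $u\cdot u=0$, the intersection form of $X$ is indefinite, and $\sigma=\pm1$. We orient $K_5$ so that $\sigma=1$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $K$ and $K'$ be connected oriented Haken $4$-manifolds, each bounded by two or more marked tori, with $\Hb(K)=\Hb(K')=0$. Then there is a manifold with the same properties whose Euler characteristic is $\chi(K)+\chi(K')$ and whose signature is $\sigma(K)+\sigma(K')$.
\end{lemma}

\begin{proof}
Pick boundary components $(T,\gamma)$ of $K$ and $(T',\gamma')$ of $K'$. The quotient of $H_1(K')$ by the markings other than $\gamma'$ is cyclic, so some primitive class $\eta\in H_1(T')$ vanishes in it. Glue $T$ to $T'$ by an orientation-reversing map that takes $\gamma$ to $\eta$. In $\Hb(K\cup K')$ we have $\gamma=\eta=0$, so all of $H_1(K)$ maps to zero. This includes the class $\gamma'$, which lies on $T$. Hence $H_1(K')$ maps to zero too, and $\Hb(K\cup K')=0$. The union is Haken by Lemma \ref{lem:haken}.
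\end{proof}

\begin{proof}[Proof of the Main Theorem]
(a) Let $s\equiv n\pmod 2$ with $5|s|\le n$. At least one of $s=0$ and $s=1$ qualifies. Combine $|s|$ copies of $K_5$, oriented according to the sign of $s$, with $(n-5|s|)/2$ copies of $\Core$, using Lemma \ref{lem:sum} repeatedly. The result $K$ has $\chi=n$, $\sigma=s$ and $\Hb(K)=0$. By \eqref{eq:fill} and Lemma \ref{lem:haken}, $X=K[A]$ is the required Haken manifold.

(b) Write $A=\Z\oplus A'$. Lemma \ref{lem:myers} below, applied to a closed oriented $3$-manifold with first homology $A'$, gives a closed Haken $3$-manifold $N$ with $H_1(N)\cong A'$. Take $X=N\times S^1$.

(c) Write $A=\Z^3\oplus A'$ and take $X=\Ball[A']$. This is aspherical by Whitehead's theorem.
\end{proof}

\section{Plugs}\label{sec:plugs}

We need one fact from $3$-manifold topology. By a theorem of Myers \cite{Myers}, every compact connected orientable $3$-manifold without spherical boundary components contains a knot whose exterior is irreducible and has incompressible boundary.

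\begin{lemma}\label{lem:myers}
Let $Q$ be a compact connected oriented $3$-manifold without spherical boundary components. There is a compact connected oriented irreducible $3$-manifold $N$, containing an incompressible torus and having incompressible boundary $\partial N=\partial Q$, together with an isomorphism $H_1(N)\cong H_1(Q)$ compatible with the inclusions of the boundary.
\end{lemma}

\begin{proof}
Remove a tubular neighborhood of a knot given by Myers' theorem. In its place glue the exterior of a trefoil, sending the longitude of the trefoil to the meridian of the removed knot. This does not change the first homology. The two pieces are irreducible and have incompressible boundary, so the same holds for their union, and the gluing torus is incompressible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plug}]
Let $Q$ be the connected sum of $S^1\times D^2$ with lens spaces and copies of $S^1\times S^2$, chosen so that $H_1(Q)=H_1(S^1\times D^2)\oplus A$. Take $N$ from Lemma \ref{lem:myers}, and set $\Plug(A)=N\times S^1$ and $\gamma=[\partial D^2]$. This is a Haken manifold with $\chi=0$. Its signature vanishes because reflection of the circle factor reverses orientation.
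\end{proof}

Using $\Plug(0)$ in place of $T^2\times D^2$ is a version of the knot surgery of Fintushel and Stern \cite{FS}.

\section{Surface bundles and the Core}\label{sec:bundles}

\subsection{Complements of curves}
Let $S$ be a closed connected complex surface. Let $D=\bigcup D_i$ be a union of smooth connected curves that cross transversally and have no triple points. Let $F_i$ be $D_i$ with small open disks about the crossings removed, and let $U$ be the complement of an open regular neighborhood of $D$.

The boundary of $U$ has the usual plumbing decomposition \cite{Neumann}. It contains a \emph{face} $V_i$ for each curve, which is a circle bundle over $F_i$ whose fiber is the positive meridian $\mu_i$. It also contains a \emph{tube} $T^2\times[0,1]$ for each crossing $p\in D_i\cap D_j$, which joins $V_i$ to $V_j$. The faces are pairwise disjoint. We use the following standard facts.

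\begin{enumerate}
\item[(P1)] The first homology of the tube at $p\in D_i\cap D_j$ has basis $\mu_i,\mu_j$.
\item[(P2)] The bundle $V_i$ has a section whose oriented boundary at a crossing $p\in D_i\cap D_j$ is $-(\mu_j+n_{i,p}\mu_i)$, where $\sum_p n_{i,p}=D_i\cdot D_i$.
\item[(P3)] For every $i$, the complex orientation of $F_i$ followed by $\mu_i$ orients $V_i$ as part of the boundary of the neighborhood of $D$.
\item[(P4)] Inclusion induces $H_1(U)/\langle \mu_i\rangle_i\cong H_1(S)$. Each class $z\in H_2(S)$ gives a relation $\sum_i (z\cdot D_i)\,\mu_i=0$ in $H_1(U)$.
\end{enumerate}

Call the pair $(S,D)$ \emph{fibered} if all $F_i$ have negative Euler characteristic and there is a holomorphic Lefschetz fibration $f\colon S\to B$ with connected fibers such that
\begin{itemize}
\item $D$ is the union of a nonempty smooth curve, possibly disconnected, on which $f$ is an unbranched covering, and the fibers over a nonempty finite set $B_0\subset B$;
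\item $B_0$ contains all critical values, and $\chi(B\setminus B_0)<0$.
\end{itemize}

\begin{lemma}\label{lem:bundle}
If $(S,D)$ is fibered, then $U$ is Haken, with the faces and tubes as its facets.
\end{lemma}

\begin{proof}
As the neighborhood of $D$, take the preimage of small disks about $B_0$ together with a fiberwise disk neighborhood of the horizontal curves. Then $U$ is a bundle whose base and fiber $F$ are compact orientable surfaces with boundary and with negative Euler characteristic. Its horizontal boundary consists of the faces of the horizontal curves. Over each boundary circle of the base lies a $3$-manifold $Y$, made of the faces of the curves in one fiber of $f$ and the tubes adjacent to them.

Cut $U$ along the preimages of circles parallel to the boundary of the base. One component is a copy of the bundle whose vertical boundary components are not subdivided. Cutting it further along preimages of arcs gives the product of $F$ and a polygon with at least four sides, which is Haken.

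The other components are collars $Y\times[0,1]$ in which only $Y\times\{1\}$ is subdivided, along disjoint tori. Give each of these tori $T$ a thin neighborhood $T\times[-1,1]$ in $Y$, and cut along $T\times\{\pm1\}\times[0,1]$. Each resulting piece is the product of $T^2$ and a pentagon, the product of $T^2$ and a square, or a product $F_i\times S^1\times[0,1]$. All of these are Haken, so Lemma \ref{lem:haken} applies.
\end{proof}

\subsection{The Core}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Let $D\subset\C P^1\times\C P^1$ consist of three lines from each ruling, with meridians $\mu_1,\mu_2,\mu_3$ and $\mu'_1,\mu'_2,\mu'_3$. The pair is fibered, and $U$ is a product of two pairs of pants. So $\chi(U)=1$, and $H_1(U)$ is generated by $\mu_1,\mu_2,\mu_1',\mu_2'$.

Let $\Core$ be the double of $U$ along its six faces. It is Haken by Lemmas \ref{lem:haken} and \ref{lem:bundle}, and it has $\chi=2$. Exchanging the two halves reverses orientation, so $\sigma=0$. The boundary consists of the doubles of the nine tubes. These are $3$-tori with homology bases $\mu_i,\mu'_j,t_{ij}$, where $t_{ij}$ is the double of an arc across the tube.

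The dual graph $\Gamma$ has two vertices and six edges $e_i,e'_j$. The folding map onto $U$ and the map to $\Gamma$ give an isomorphism $H_1(\Core)\cong H_1(U)\oplus H_1(\Gamma)$, under which $t_{ij}=(0,e_i-e'_j)$. Mark the nine tori by
\[
t_{13},\ t_{23},\ t_{33},\ t_{31},\ t_{32},\qquad
t_{11}+\mu_1,\quad t_{22}+\mu_2,\quad t_{21}+\mu'_1,\quad t_{12}+\mu'_2 .
\]
The first five classes generate the summand $H_1(\Gamma)$. Modulo that summand the last four generate $H_1(U)$. Hence $\Hb(\Core)=0$.
\end{proof}

\section{Connectors}\label{sec:connectors}

Doubling cancels the signature, so for the Caps we must dispose of the faces in another way. The bookkeeping below resembles that for sums along intersecting surfaces; compare \cite{Gompf}.

Let $(S,D)$ be fibered. An \emph{end} is a pair $(i,p)$, where $p$ is a crossing on $D_i$. Thus each tube has two ends. A \emph{scheme} consists of the following data:
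\begin{itemize}
\item a sign $\varepsilon_i=\pm1$ for each curve $D_i$;
\item a partition of the curves into \emph{bunches};
\item a division of the ends in each bunch into pairs, called \emph{joints}, such that the graph whose vertices are the curves of the bunch and whose edges are its joints is connected;
\item an integer \emph{weight} for each joint, such that in every bunch
\begin{equation}\label{eq:balance}
\text{sum of the weights}=-\sum D_i\cdot D_i .
\end{equation}
\end{itemize}

Fix a bunch. Give each of its surfaces $F_i$ the complex orientation multiplied by $\varepsilon_i$, and connect these surfaces by one annulus for each joint to form a closed connected oriented surface $\Sigma$. Orient the fibers of $V_i$ by $\nu=\varepsilon_i\mu_i$. We extend the $V_i$ to an oriented circle bundle over $\Sigma$. Consider a joint $\{(i,p),(i',p')\}$ of weight $k$, where $p\in D_i\cap D_j$ and $p'\in D_{i'}\cap D_{j'}$. Over its annulus insert a copy of $T^2\times[0,1]$, attached so that in its first homology
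\begin{equation}\label{eq:joint}
\varepsilon_i\mu_i=\varepsilon_{i'}\mu_{i'}=\nu,\qquad
\varepsilon_i\mu_j+\varepsilon_{i'}\mu_{j'}=k\nu .
\end{equation}
The oriented boundaries of the sections in (P2) at the two sides of this annulus add up to $-(k+n_{i,p}+n_{i',p'})\nu$. By \eqref{eq:balance} these coefficients sum to zero over the bunch. So the circle bundle has Euler number zero, and we may identify it with $\Sigma\times S^1$.

Next choose a compact connected oriented $3$-manifold $Q$ with $\partial Q=\Sigma$ such that
\begin{equation}\label{eq:Q}
H_1(Q)\ \text{is generated by the images of the groups }H_1(F_i).
\end{equation}
If all the $F_i$ in the bunch are planar, there is a \emph{standard choice}. In that case $\Sigma$ is the boundary of a regular neighborhood of a graph in $S^3$, with a vertex for each $F_i$ and an edge for each joint. We let $Q$ be the exterior of this graph. Its first homology is generated by the meridians of the edges, which are boundary circles of the $F_i$. Only one non-planar bunch will occur, and we choose its $Q$ when it does.

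Replace $Q$ by the manifold $N$ of Lemma \ref{lem:myers}, with the $F_i$ and the annuli as facets. The Haken manifold $N\times S^1$ is the \emph{Connector} of the bunch. Let $W$ be obtained from $U$ by attaching the Connectors of all the bunches along the faces $V_i$.

Passing alternately through tubes and joints arranges all of them into closed \emph{cycles}. Put
\[
R_k=\begin{pmatrix}0&-1\\1&k\end{pmatrix}.
\]

\begin{lemma}\label{lem:scheme}
The manifold $W$ has the following properties.
\begin{enumerate}
\item It is orientable and Haken, and $\chi(W)=\chi(U)$.
\item It has one boundary component for each cycle. If the joints of a cycle have weights $k_1,\dots,k_m$ in order, and $q$ of them join curves of opposite signs, then this component is diffeomorphic to $T^2\bigl((-1)^qR_{k_1}\cdots R_{k_m}\bigr)$.
\item Let $J$ be the image of $H_1(U)$ in $H_1(W)$. Then $H_1(W)/J\cong H_1(\Gamma)$, where the graph $\Gamma$ has one vertex for $U$, one vertex for each bunch, and one edge for each curve.
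\item If $D_i$ and $D_{i'}$ lie in the same bunch, then $\varepsilon_i\mu_i=\varepsilon_{i'}\mu_{i'}$ in $H_1(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We changed the orientations of the base and the fiber of $V_i$ by the same sign. So by (P3), the orientation of $\Sigma\times S^1$ is opposite to that of $\partial U$ on every face of the bunch, and $W$ is orientable. Cutting $W$ along the faces returns $U$ and the Connectors, with the patterns described above. Thus $W$ is Haken by Lemmas \ref{lem:haken} and \ref{lem:bundle}. Connectors and faces have $\chi=0$.

(2) The boundary of $W$ is the union of the tubes and the copies of $T^2\times[0,1]$ belonging to the joints. So each cycle gives a torus bundle over a circle. Travel around the cycle, and in a tube crossed from $V_j$ to $V_i$ use the ordered basis $(\mu_j,\mu_i)$. By \eqref{eq:joint}, the basis in the next tube is
\[
(\mu_{i'},\mu_{j'})=\varepsilon_i\varepsilon_{i'}\,(\mu_i,\ k\mu_i-\mu_j)=(\mu_j,\mu_i)\cdot\varepsilon_i\varepsilon_{i'}R_k .
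\]
The product of these matrices is the monodromy, up to inversion.

(3) By \eqref{eq:Q}, the first homology of each Connector is generated by that of its faces. Now apply \eqref{eq:graph}.

(4) Both classes are the circle factor of the Connector.
\end{proof}

We will use the following identities:
\begin{equation}\label{eq:matrices}
R_0^2=R_1^3=(R_2R_1)^2=-I,\qquad -R_0R_1=\tau,\qquad
R_1R_4=\begin{pmatrix}-1&-4\\1&3\end{pmatrix}.
\end{equation}
By Subsection \ref{subsec:torus}, $T^2(R_1R_4)$ is diffeomorphic to $T^2(\tau)$.

\section{Caps}\label{sec:caps}

This section proves Proposition \ref{prop:caps}. We specify the joints of a scheme by listing its cycles. The symbol $i|j$ denotes a tube crossed from $V_i$ to $V_j$, and $\jt{k}$ denotes a joint of weight $k$. The last arrow in a cycle leads back to its first tube.

\subsection{The Cap with $\chi=2$}
Let $S=\overline{\mathcal M}_{0,5}$, which is $\C P^2$ blown up at four general points, and let $D$ be the union of its ten exceptional curves. These are spheres $D_{ij}$ of self-intersection $-1$, indexed by the two-element subsets of $\{1,\dots,5\}$. Two of them meet, in a single point, exactly when their index sets are disjoint.

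Forgetting the fifth marked point is a Lefschetz fibration $S\to\C P^1$. It has four disjoint sections $D_{i5}$ and three singular fibers $D_{12}\cup D_{34}$, $D_{13}\cup D_{24}$ and $D_{14}\cup D_{23}$. So $(S,D)$ is fibered, and $U$ is a bundle of four-holed spheres over a pair of pants, with $\chi(U)=2$. Its monodromy is described by the lantern relation.

Form five bunches
\[
a=\{12,14\},\quad b=\{23,24\},\quad c=\{13,34\},\quad d=\{15,45\},\quad e=\{25,35\}.
\]
Give the curves $14$, $24$, $34$, $35$ the sign $-1$, and the other six the sign $+1$. The graph $\Gamma$ is a wedge of five circles, one for each bunch, and we denote their homology classes by the same letters. The cycles are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
\text{cycle}&\text{monodromy}&\text{class in }H_1(\Gamma)\\ \hline
12|35\jt0 35|14\jt0 & -R_0^2=I & \pm a\\
23|15\jt0 15|24\jt0 & -R_0^2=I & \pm b\\
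12|34\jt1 13|24\jt1 23|14\jt1 & -R_1^3=I & \pm a\pm b\pm c\\
13|45\jt0 15|34\jt0 & -R_0^2=I & \pm c\pm d\\
12|45\jt2 45|23\jt1 24|35\jt2 25|14\jt1 & -(R_2R_1)^2=I & \pm a\pm b\pm e\\
13|25\jt0 25|34\jt1 & -R_0R_1=\tau & \pm c
\end{array}
\]
Each of the fifteen tubes appears exactly once, and each bunch has a joint between its two curves. The weights are $0,1,1$ in each of the bunches $a,b,c$, and $0,0,2$ in each of $d,e$. Thus \eqref{eq:balance} holds, and we have a scheme.

Let $\CapB_2=W$, with the standard choice of $Q$ for every bunch. By Lemma \ref{lem:scheme} it is Haken with $\chi=2$, and its boundary consists of five $3$-tori and one copy of $T^2(\tau)$. Mark each $3$-torus by a loop that goes once around its cycle. The last column of the table shows that these five loops map to a basis of $H_1(\Gamma)$. Hence $J$ maps onto $\Hb(\CapB_2)$.

Since $S$ is simply connected, $J$ is generated by the meridians. By Lemma \ref{lem:scheme}(4),
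\[
\mu_{14}=-\mu_{12},\quad \mu_{24}=-\mu_{23},\quad \mu_{34}=-\mu_{13},\quad \mu_{45}=\mu_{15},\quad \mu_{35}=-\mu_{25}.
\]
The relations (P4) for $z=D_{25}$, $D_{35}$ and $D_{15}$ then become
\begin{align*}
\mu_{25}&=\mu_{13}+\mu_{34}+\mu_{14}=\mu_{14},\\
\mu_{35}&=\mu_{12}+\mu_{14}+\mu_{24}=\mu_{24},\\
\mu_{15}&=\mu_{23}+\mu_{24}+\mu_{34}=\mu_{34}.
\end{align*}
So $J$ is generated by $\mu_{13}$ and $\mu_{25}$. These span the first homology of the tube $13|25$, which is a thickened torus fiber of the boundary component $T^2(\tau)$. That fiber has cyclic image in $H_1(T^2(\tau))$. Therefore $\Hb(\CapB_2)$ is cyclic and $H_1(T^2(\tau))$ maps onto it, as required.

\subsection{The Cap with $\chi=3$}
Let $\omega=e^{2\pi i/3}$, $E=\C/\Z[\omega]$ and $\delta=1/(1-\omega)$. Since $\omega\delta=\delta-1$, we have $\delta\,\Z[\omega]=\Z\delta+\Z$, and the maps
\[
\alpha(x,y)=(x+\delta,\ y+\delta),\qquad \beta(x,y)=(x+1,\ \omega y)
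\]
commute on $\C\times E$. They generate a free action of $\Z^2$. The quotient $S_0$ is a bielliptic surface, and it is a bundle with fiber $E$ over $B=\C/(\Z\delta+\Z)$.

The group $\pi_1(S_0)$ is generated by the same formulas, acting on $\C^2$, together with the translations of $y$ by $\Z[\omega]$. The commutator of $\alpha$ and $\beta$ is translation of $y$ by $\pm1$, and $\beta$ conjugates translation by $1$ to translation by $\omega$. Hence $H_1(E)$ maps to zero in $H_1(S_0)$, and
\begin{equation}\label{eq:H1S}
H_1(S_0)\cong H_1(B)=\Z\alpha\oplus\Z\beta .
\end{equation}

The three curves $y=\omega^jx$ in $\C\times E$, for $j=0,1,2$, are preserved by $\alpha$ and permuted cyclically by $\beta$. Two of them meet exactly over the points $x\in\delta\,\Z[\omega]$. Their image in $S_0$ is therefore an immersed copy of the torus $\C/(\Z\delta+3\Z)$, whose only singularity is an ordinary triple point at $(0,0)$.

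Let $S$ be the blow-up of $S_0$ at this point. Let $G$ be the proper transform of the immersed torus, $C$ the proper transform of the fiber $x=0$, and $Z$ the exceptional sphere. Then $C$ and $G$ are disjoint tori. Their normal bundles had degree zero before the blow-up, so
\[
C\cdot C=-1,\qquad G\cdot G=-3,\qquad Z\cdot Z=-1 .
\]
The sphere $Z$ meets $C$ once. It meets $G\cong\C/(\Z\delta+3\Z)$ at the three points $p_0,p_1,p_2$ given by $x=0,1,2$. With $D=C\cup Z\cup G$ the pair $(S,D)$ is fibered over $B$. The manifold $U$ is a bundle of three-holed tori over a one-holed torus, so $\chi(U)=3$.

Use the bunches $\{Z\}$ and $\{C,G\}$, the signs $\varepsilon_Z=\varepsilon_G=1$ and $\varepsilon_C=-1$, and the following cycles. A subscript $j$ indicates the tube at $p_j$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l}
\text{cycle}&\text{monodromy}\\ \hline
C|Z\jt0 (Z|G)_0\jt0 & -R_0^2=I\\
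(G|Z)_1\jt1 (Z|G)_2\jt4 & R_1R_4
\end{array}
\]
The weights add up to $1$ in the first bunch and to $4$ in the second, as \eqref{eq:balance} requires.

For $\{Z\}$ make the standard choice of $Q$. For $\{C,G\}$ let $Q$ be the boundary connected sum of $F_C\times[0,1]$ and $S^1\times D^2$, formed along a disk in $F_C\times\{1\}$. In $\partial Q$, identify $F_C\times\{0\}$ with $F_C$, the annulus $\partial F_C\times[0,1]$ with the annulus of the joint of weight $0$, and a longitudinal annulus on $S^1\times \partial D^2$ with the annulus of the joint of weight $4$. What remains of $\partial Q$ is a three-holed torus, which we identify with $F_G$. Then $H_1(Q)$ is generated by $H_1(F_C)$ and one boundary circle of $F_G$. In particular \eqref{eq:Q} holds.

Let $\CapB_3=W$. By Lemma \ref{lem:scheme} and \eqref{eq:matrices}, it is Haken with $\chi=3$, and its boundary consists of a $3$-torus and a copy of $T^2(\tau)$. Mark the $3$-torus by a loop that goes once around the first cycle. This loop generates $H_1(\Gamma)\cong\Z$, so again $J$ maps onto $\Hb(\CapB_3)$. It remains to show that $J$ is a finite cyclic group generated by a loop in $T^2(\tau)$. We do this in three steps.

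\emph{Step 1: the meridians vanish in $H_1(W)$.} Consider the torus in $S_0$ parametrized by
\[
(t,u)\longmapsto (\tfrac12+t\delta,\ t\delta+u),\qquad (t,u)\in\R^2/\Z^2 .
\]
It misses the fiber $x=0$, so it defines a class $z\in H_2(S)$ with $z\cdot C=z\cdot Z=0$. The number $z\cdot G$ is the sum over $j$ of the degrees of the maps $y-\omega^jx\colon\R^2/\Z^2\to E$. Up to translation these maps are
\[
(t,u)\longmapsto (1-\omega^j)\delta\,t+u,\qquad\text{where }(1-\omega^j)\delta=0,\ 1,\ 1+\omega\ \text{ for } j=0,1,2.
\]
Their degrees are $0$, $0$ and $\pm1$. Hence $\mu_G=0$ by (P4). Then $\mu_C=-\mu_G=0$ by Lemma \ref{lem:scheme}(4), and $\mu_Z=\mu_C=0$ by (P4) applied to the class of $C$.

\emph{Step 2: $J$ is generated by $\beta$, and $3\beta=0$.} By Step 1, (P4) and \eqref{eq:H1S}, the map $H_1(U)\to J$ factors through $H_1(B)$. The faces $V_C$ and $V_Z$ and all the tubes lie over a disk in $B$, so their first homology maps to zero in $H_1(W)$. By our choices of $Q$, the same is then true of both Connectors. It is therefore true of $V_G$, which lies in a Connector. But the image of $H_1(V_G)$ in $H_1(B)$ is $\Z\alpha\oplus\Z\,3\beta$. So $\alpha=3\beta=0$ in $J$.

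\emph{Step 3: $\beta$ comes from $T^2(\tau)$.} Take a loop in $T^2(\tau)$ that goes once around the second cycle. Each of its two joints leads from a face back to the same face. Replace the arc across each joint by an arc in that face with the same endpoints. This changes the loop by loops in the Connectors, so by Step 2 it does not change its class in $H_1(W)$. The new loop lies in $\partial U$. In $S$ it is homotopic to a loop that runs in $Z$ from $p_1$ to $p_2$ and returns in $G$. Its image in $H_1(B)$ is therefore congruent to $\pm\beta$ modulo $\alpha$ and $3\beta$, and so it generates $J$.

This completes the proof of Proposition \ref{prop:caps}. \qed

\section{The ball quotient block}\label{sec:ball}

Keep the notation $E=\C/\Z[\omega]$, put $\zeta=1+\omega$, and consider the linear forms
\[
\ell_1=y,\qquad \ell_2=x,\qquad \ell_3=y-x,\qquad \ell_4=y-\zeta x .
\]
The four curves $\ell_i=0$ in $E\times E$ meet only at the origin. Blow up the origin and remove their proper transforms. The result is Hirzebruch's example: it is a finite volume quotient of the complex $2$-ball by a torsion-free lattice, with one cusp for each curve \cite{Hirzebruch,DCS}. Consequently it is aspherical and its cusp cross-sections are $\pi_1$-injective. The same holds for its finite covers.

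\begin{proof}[Proof of Proposition \ref{prop:ball}]
The lattice
\[
L=\{(a+b\omega,\ c+d\omega): a,b,c,d\in\Z,\ b+c\equiv0 \bmod 3\}
\]
has index $3$ in $\Z[\omega]^2$. It has the basis
\[
v_1=(1,0),\quad v_2=(0,\omega),\quad v_3=(\omega-1,\ \omega-1),\quad v_4=(3,\ 3\zeta),
\]
and $\ell_i(v_i)=0$. None of the vectors $(\omega,0)$, $(0,1)$, $(1,1)$, $(1,\zeta)$ lies in $L$. So each of the four curves has connected preimage $C_i$ in $\C^2/L$, and $v_i$ is a primitive class in $H_1(C_i)$. Blow up the three preimages of the origin, and let $H$ be the complement of open tubular neighborhoods of the proper transforms of the $C_i$. Then $H$ is aspherical and $\chi(H)=3$. Its four boundary components are $\pi_1$-injective, and they are the normal circle bundles of tori of self-intersection $-3$.

We claim that the meridians $\mu_i$ vanish in $H_1(H)$. The linear torus spanned by $v,v'\in L$ has intersection number $\ell_i(v)\wedge\ell_i(v')$ with $C_i$, where $1\wedge\omega=1$. For the pairs $(v_1,v_2)$, $(v_1,v_3)$ and $(v_2,v_3)$ these numbers are
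\[
(0,0,-1,-1),\qquad(0,1,0,-1),\qquad(1,0,0,-1).
\]
By (P4) we get $\mu_1=\mu_2=\mu_4=-\mu_3$. An exceptional sphere gives $\sum\mu_i=0$, that is, $2\mu_4=0$. The proper transform of $C_4$ gives $3\mu_4=0$. This proves the claim, and so $H_1(H)\cong L$.

We now build a Splitter in the sense of \cite{Edmonds}. Let
\[
g=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad h=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
Then $g^3=I$ and $\tau^3g=h\tau^{-1}h^{-1}$. Cubing the second identity gives
\[
\tau^3\cdot g\tau^3g^{-1}\cdot g^2\tau^3g^{-2}\cdot h\tau^3h^{-1}=I .
\]
So there is a torus bundle $P$ over a five-holed sphere whose boundary monodromies are these four conjugates of $\tau^3$ and the identity. It is aspherical, has $\pi_1$-injective boundary, and has $\chi=0$. Since the conjugating matrices lie in $SL_2(\Z)$, its first four boundary components are circle bundles over tori with one and the same Euler number $\pm3$. After choosing the orientation of $P$ suitably, we can glue all four to the boundary components of $H$ by orientation-reversing maps that preserve the circle fibrations.

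The torus fiber of $P$ projects to a simple closed curve in the base of each of these circle bundles. By Subsection \ref{subsec:torus}, we can choose the $i$th gluing so that this curve represents $\pm v_i\in H_1(C_i)$. Let $\Ball=H\cup P$. It is oriented and aspherical, it has $\chi=3$, and its boundary is a $\pi_1$-injective $3$-torus.

The circle fibers of the first two boundary components of $P$ are the vectors $(1,0)$ and $g(1,0)=(0,1)$ in the torus fiber. They are identified with $\pm\mu_1$ and $\pm\mu_2$. So the first homology of the torus fiber maps to zero in $H_1(\Ball)$. Hence so does each $v_i$, and with them all of $H_1(H)$. The group $H_1(P)$ is generated by its first four boundary components, which lie in $H$, so it maps to zero as well. By \eqref{eq:graph}, $H_1(\Ball)$ is the first homology of a graph with two vertices and four edges, namely $\Z^3$. Mark the boundary by any primitive class. This class lies in $P$, so $\Hb(\Ball)\cong\Z^3$.
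\end{proof}

\section{Comments on signatures and the remaining cases}\label{sec:signature}

Nothing above depends on the remarks in this section. They concern the $L^2$-signature, which is additive for gluings along closed $\pi_1$-injective hypersurfaces and equals the ordinary signature on closed manifolds; see \cite{COT,LS}. It vanishes on pieces whose $L^2$-Betti numbers vanish, such as torus bundles and Plugs. On a truncated ball quotient with its complex orientation it equals $\chi/3$.

This is the reason for our reservation about \cite{Capovilla}. The manifold with $\chi=1$ described there is glued from one ball quotient with $\chi=1$ and from pieces with vanishing $L^2$-Betti numbers. Its signature would therefore be $\pm1/3$. The difficulty appears to lie in the orientations of the two semi-bundle boundary components in \cite[Lemma 3.1]{Capovilla}.

The signature also indicates why the values $1$ and $3$ are harder than the others. A closed oriented $4$-manifold with $\chi=3$ has $|\sigma|\ge\chi/3$, which is the ratio attained by ball quotients. We reach that ratio only by using a ball quotient, and the three free generators in Proposition \ref{prop:ball} come from connecting its four cusps. A manifold with $\chi=1$ has $|\sigma|\ge\chi$. An aspherical example would seem to require building blocks of a different kind from any used here.

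\end{document}
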